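\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{definition}[equation]{Definition}
\newtheorem{conjecture}[equation]{Conjecture}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\numberwithin{equation}{section}
\newcommand{\ddb}{i\partial\bar\partial}
\newcommand{\MA}{\operatorname{MA}}
\newcommand{\Ent}{\operatorname{Ent}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\eps}{\varepsilon}

\title{On the Cheltsov--Rubinstein limit conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the small angle limit of K\"ahler--Einstein edge metrics on
asymptotically log Fano conic fibrations with K-polystable base, in every
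dimension. The limit is the product of the boundary divisor and an interval,
divided by an involution. This completes the list of small angle
Gromov--Hausdorff limits of surfaces with smooth boundary.
\end{abstract}

\maketitle

\section{Introduction}

Let $D$ be a smooth divisor on a projective manifold $X$ of dimension
$n\ge2$. A K\"ahler--Einstein edge (KEE) metric $\omega_\beta$ is a K\"ahler
metric on $X\setminus D$ with $\operatorname{Ric}\omega_\beta=\omega_\beta$ and
with cone angle $2\pi\beta$ along $D$ (see \cite{JMR}). The angle can tend to
zero only on the following class of pairs.

\begin{definition}[\cite{CR15}]
The pair $(X,D)$ is asymptotically log Fano if $L_\beta:=-K_X-(1-\beta)D$ is
ample for all sufficiently small $\beta>0$.
\end{definition}

For such a pair there is a fibration $\phi\colon X\to Y$ with
$-(K_X+D)=\phi^*A$, where $A$ is an ample line bundle. Cheltsov--Rubinstein
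made two predictions: that $\omega_\beta$ exists for small $\beta$ exactly when
$\dim Y<n$, and that it then has the following limit.

\begin{conjecture}[{\cite[Conjectures 1.8 and 1.11(iii)]{CR15}}]\label{conj}
Assume that $D$ is irreducible and $\dim Y<n$. As $\beta\to0$, the metrics
$\omega_\beta$ converge in an appropriate sense to a generalized
K\"ahler--Einstein metric which is Calabi--Yau along the general fibers of
$\phi$. One-dimensional fibers become cylinders.
\end{conjecture}

Much is known about existence. Fujita \cite{F16} proved that $\dim Y<n$ is
necessary. Fujita--Liu--S\"u\ss--Zhang--Zhuang \cite{FLSZZ} showed that it is
not sufficient, and that the base must be K-semistable. For surfaces with
irreducible boundary the question is settled by \cite{CR15,CRZ,FLSZZ,F22}.
Less is known about the limit. Biquard--Guenancia \cite{BG} found it when $Y$
is a point, and Rubinstein--Zhang \cite{RZ} and Ji--Rubinstein--Zhang
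\cite{JRZ} treated explicit metrics with Calabi symmetry. As far as we know,
the surfaces studied in \cite{CRZ,FLSZZ,F22} have remained open. Their base
has infinitely many automorphisms, which usually do not lift to $X$, so the
limit equation is degenerate.

In this paper we treat fibers of dimension one. Assume that $\dim Y=n-1$ and
that every component of $D$ dominates $Y$, which is automatic if $D$ is
irreducible. The Stein factorization of $D\to Y$ gives a double cover
$\widehat D\to Y$ with involution $\iota$. Let $B$ be one half of the branch
divisor. Then $(Y,B)$ is a log Fano pair. It is the base considered in
\cite[Section 3.2]{FLSZZ}, with trivial moduli part. If it is K-polystable, it
has a K\"ahler--Einstein metric $\eta$. We then let $M$ be the metric
completion of the smooth part of
\[
\big(\widehat D\times(0,\pi),\ g_\eta+dt^2\big)\big/(p,t)\sim(\iota p,\pi-t),
\]
with the probability measure $m$ proportional to
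$\eta^{n-1}\otimes\sin t\,dt$. Let $\mu_\beta$ be the normalized volume
measure of $\omega_\beta$.

\begin{theorem}\label{main}
Let $(X,D)$ be as above, and assume that $\omega_\beta$ exists for a sequence
$\beta\to0$. If $(Y,B)$ is K-polystable, then the following hold.
\begin{enumerate}
\item The spaces $(X,\omega_\beta,\mu_\beta)$ converge to $(M,m)$ in the
measured Gromov--Hausdorff sense.
\item There are K\"ahler--Einstein metrics $\eta_\beta$ on $(Y,B)$, and
functions $h_\beta$ with values in $(-1,1)$, defined up to sign on a Zariski
open set, such that the eigenvalues of
\[
\phi^*\eta_\beta+\frac{2i\,\partial h_\beta\wedge\bar\partial h_\beta}{1-h_\beta^2}
\]
with respect to $\omega_\beta$ tend to $1$ in $\mu_\beta$-measure.
\item The measures $\phi_*\mu_\beta$ converge in total variation modulo
$\Aut_0(Y,B)$.
\end{enumerate}
Conversely, (3) implies that $(Y,B)$ is K-polystable.
\end{theorem}

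On a fiber $\mathbb C^*$ the metric in (2) is asymptotic to
$\beta^2(1-h_\beta^2)|dz/z|^2$, a cylinder of slowly varying radius. So (1)
and (2) give a sense in which Conjecture \ref{conj} holds. The base may be
singular and may have continuous automorphisms. Nothing is assumed about the
singular fibers. In dimension two the hypothesis on the base always holds.

\begin{corollary}\label{surf}
Let $(S,C)$ be an asymptotically log del Pezzo surface with $C$ smooth and
irreducible and $K_S+C\not\sim0$. Then any sequence of KEE metrics with
$\beta\to0$ converges to $(\mathbb S^2\times[0,\pi])/\mathbb Z_2$. Here
$\mathbb S^2$ is the unit sphere, and $\mathbb Z_2$ acts by a half turn on the
sphere and by reflection on the interval.
\end{corollary}

We use neither gluing nor the linearized equation. In Section \ref{sec2} we
average the metric over circles in the fibers and obtain an inequality which
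intersection theory forces to be almost an equality. In Section \ref{sec3} we
deduce the convergence, first on the base and then on $X$.

\section{Estimates on conic fibrations}\label{sec2}

\subsection{Preliminaries}\label{prelim}
We write $\omega=\omega_\beta$, $\mu=\mu_\beta$ and $d=n-1$. Constants $C$ do
not depend on $\beta$, and $\|\cdot\|$ denotes total variation. A weight $\psi$
on a line bundle is a local potential of a metric $e^{-\psi}$. We refer to
\cite{GZ} for standard pluripotential theory.

\smallskip
\emph{Comparison geometry.} By Datar \cite{Dat}, any two points of
$X\setminus D$ are joined by a minimal geodesic in $X\setminus D$, cut loci
have measure zero, and the Myers and Bishop--Gromov theorems hold. Hence the
proof of the segment inequality \cite[Theorem 2.11]{CC} applies. If $c_{x,x'}$
is the minimal geodesic from $x$ to $x'$ and $G\ge0$, then
\begin{equation}\label{segment}
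\iint\Big(\int_{c_{x,x'}}G\Big)d\mu(x)\,d\mu(x')\le C\int G\,d\mu .
\end{equation}
Its version on balls gives a Poincar\'e inequality depending only on $n$.
Moser iteration \cite{SC} then gives
\begin{equation}\label{harnack}
\int v\,d\mu\le C(1+\operatorname{ess\,inf}v)
\end{equation}
for bounded $v\ge0$ in $W^{1,2}$ which are constant near $D$ and satisfy
$\Delta v\le2n$.

\smallskip
\emph{Intersection numbers.} Suppose that closed positive $(1,1)$-currents lie
in nef classes and have locally bounded potentials on a Zariski open set. Then
the mass of their product on that set is at most the intersection number of
the classes \cite[Section 1]{BEGZ}.

\smallskip
\emph{The Ding functional.} Consider a $d$-dimensional log Fano pair and
bounded plurisubharmonic (psh) weights $\psi,\psi_0$ on its anti-log-canonical
bundle. Write $e^{-\psi}$ for the measure defined by $\psi$, and $\MA(\psi)$
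for the probability measure proportional to $(\ddb\psi)^d$. Put
\[
\ell(\psi)=-\log\int e^{-\psi},\qquad
E(\psi,\psi_0)=\frac1{d+1}\sum_{j=0}^d\int(\psi-\psi_0)\,dm_j,
\]
where $m_j$ is the probability measure proportional to
$(\ddb\psi)^j\wedge(\ddb\psi_0)^{d-j}$. We call $\psi$ a KE weight if
$\MA(\psi)=e^{-\psi}$. We use the following results.
\begin{enumerate}
\item[(a)] Two bounded psh weights $\psi_0,\psi_1$ are joined by a geodesic
$\psi_t$ with $|\dot\psi_t|\le\sup|\psi_1-\psi_0|$. Along it $E$ is affine and
$\ell$ is convex \cite{Ber,BBEGZ,Dar}.
\item[(b)] Up to constants, the KE weights are the minimizers of $\ell-E$.
They form at most one orbit of $\Aut_0$, and they are smooth away from the
singular locus and the boundary \cite{BBEGZ}. They exist if and only if the
pair is K-polystable (see \cite[Theorem 1.6]{LXZ}).
\item[(c)] If $\psi_0$ is a KE weight, then for every $\psi$ there is a KE
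weight $\psi_0'$ with
\[
\sup(\psi-\psi_0')-E(\psi,\psi_0')\le C\big(1+\ell(\psi)-E(\psi,\psi_0)\big).
\]
This is coercivity modulo automorphisms \cite{Dar}. Note that
$E(\psi,\psi_0')=E(\psi,\psi_0)$ by (b).
\end{enumerate}

Finally, we need an integral form of an observation that is familiar from
collapsing problems (cf.\ \cite{TWY}).

\begin{lemma}\label{amgm}
Let $Q_\beta$ be functions on probability spaces with values in nonnegative
Hermitian $l\times l$ matrices. Assume that $\int\tr Q_\beta\le l+o(1)$, and
that $\det Q_\beta\ge1-o(1)$ outside a set of measure $o(1)$. Then
$Q_\beta\to I$ in $L^1$.
\end{lemma}

\begin{proof}
We have $(\det Q_\beta)^{1/l}\le\frac1l\tr Q_\beta$, so the assumptions force
both sides to tend to $1$ in $L^1$. The equality case of this inequality gives
$Q_\beta\to I$ in measure, and the trace controls the norm.
\end{proof}

\subsection{Basic setup and notation}
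On a general fiber $F$ we have $D\cdot F=-K_X\cdot F>0$. So
$F\cong\mathbb P^1$ and $D\cdot F=2$. By adjunction $K_D=-\phi^*A|_D$. Thus
$\widehat D$ has canonical singularities, and $(Y,B)$ is klt with
$-(K_Y+B)\sim_{\mathbb Q}A$. Put
\[
V_Y=(2\pi)^dA^d,\qquad
V=\int_X\omega^n=(2\pi)^nL_\beta^n=(1+O(\beta))\,4\pi\beta nV_Y .
\]

Choose $\sigma\in H^0(Y,kA)$ such that $Y^\circ=\{\sigma\ne0\}$ is smooth,
$\phi$ is a $\mathbb P^1$-bundle over $Y^\circ$, and $D$ is \'etale over
$Y^\circ$. Put $X^\circ=\phi^{-1}(Y^\circ)\setminus D$. Over a small ball with
coordinates $y$, the space $X^\circ$ is a product with $\mathbb C^*$. The fiber
coordinate $z$ is unique up to $z\mapsto a(y)z^{\pm1}$. Hence the circles
$|z|=\mathrm{const}$ are intrinsic. A bar over a function or a form denotes
its average under rotation of $z$. This operation is globally defined on
$X^\circ$ and commutes with $\ddb$.

Put $w=\beta\log z=\tau+i\vartheta$. Let $e^{-u}$ be the determinant of
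$\omega$ in the coordinates $(y,w)$. The Einstein equation says that
$\omega=\ddb u$. The form $dy\wedge dw$ generates $K_X+D$, so $u$ is a weight
on $\phi^*A$, and this weight is defined on all of $X\setminus D$.

Let $s$ be the canonical section of $\mathcal O(D)$. Fix metrics on
$\mathcal O(D)$ and $A$ built from Fubini--Study metrics, and let $\chi$ be
the weight of the second one. Since $\omega$ has cone angle $2\pi\beta$,
\begin{equation}\label{growth}
u-\chi+\beta\log|s|^2\quad\text{is bounded for each fixed }\beta .
\end{equation}
In particular $u-2|\tau|$ is bounded, locally uniformly in $y$. The function
$\bar u(y,\tau)$ is strictly convex in $\tau$. Define
\[
h=\tfrac12\bar u_\tau,\qquad \lambda=\tfrac12h_\tau,\qquad
P=-\log\int_{\mathbb R}e^{-\bar u}\,d\tau,\qquad \rho=e^{P-\bar u}.
\]
On each fiber $h$ increases from $-1$ to $1$, and both $\lambda$ and $\rho$
are probability densities in $\tau$. The function $P$ is a locally bounded
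weight on $A$ over $Y^\circ$. As $|\bar u_\tau|\le2$, we have
\begin{equation}\label{rho}
P\le\inf_\tau\bar u,\qquad\text{that is,}\qquad\rho\le1 .
\end{equation}
The averaged metric $\bar\omega=\ddb\bar u$ decomposes as
\begin{equation}\label{split}
\bar\omega=iH_{j\bar k}\,dy_j\wedge d\bar y_k
+\frac{i\,\partial h\wedge\bar\partial h}{\lambda},\qquad
H_{j\bar k}=\bar u_{j\bar k}
-\frac{\bar u_{j\tau}\bar u_{\bar k\tau}}{\bar u_{\tau\tau}} .
\end{equation}
Its determinant is $\lambda\det H$. Since $\log\det$ is concave,
\begin{equation}\label{det}
\lambda\det H\ge e^{-\bar u}=\rho\,e^{-P}.
\end{equation}

For a weight $\psi$ on $A$ we normalize the measure $e^{-\psi}$ to be
$d!\,V_Y^{-1}e^{-\psi}\prod i\,dy_j\wedge d\bar y_j$ in the above
coordinates. We write $\nu$ for the measure $e^{-P}$.

\subsection{Averaging over circles}
We first check that averaging changes the volume form and the cohomology class
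by only $O(\beta)$.

\begin{lemma}\label{avg}
On $X^\circ$ we have
\[
u\le\bar u+C\beta,\qquad
e^{-\bar u}\le\overline{e^{-u}}\le(1+C\beta)e^{-\bar u}.
\]
\end{lemma}

\begin{proof}
On a fiber, $\kappa=\omega/2\pi$ is a measure of mass $2\beta$. By
\eqref{growth} and the Riesz formula,
$u=\int\log|z-a|^2d\kappa(a)-2\beta\log|z|+\mathrm{const}$. Therefore
\[
u-\bar u=\int\log\frac{|z-a|^2}{\max(|z|,|a|)^2}\,d\kappa(a)\le2\beta\log4 .
\]
For $\beta\le1/8$, Jensen's inequality gives
\[
1\le\overline{e^{\bar u-u}}\le\sup_{0\le r\le1}
\Big(\frac1{2\pi}\int_0^{2\pi}|1-re^{i\theta}|^{-1/2}d\theta\Big)^{8\beta}
\le1+C\beta.\qedhere
\]
\end{proof}

Put $\mu'=e^{u-\bar u}\mu$. This measure is rotation invariant, and
$\mu'\le(1+C\beta)\mu$. By Lemma \ref{avg} and the formula for $V$, the images
of $\mu$ and $\mu'$ on the space of circles are both of the form
\begin{equation}\label{image}
(1+O(\beta))\,\rho\,d\tau\otimes\nu ,
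\end{equation}
with a pointwise uniform error. In particular $\phi_*\mu=(1+O(\beta))\nu$.

\begin{lemma}\label{extend}
There is a number $N$, independent of $\beta$, with the following properties.
\begin{enumerate}
\item The form $\bar\omega$ extends to a closed positive current in the class
$2\pi c_1(L_\beta+kN\beta\,\phi^*A)$.
\item The function $P-\chi+N\beta\log|\sigma|^2$ is bounded above.
\item The weight $P$ is bounded above near a general point of each prime
divisor of $Y$ that is not a component of $B$.
\end{enumerate}
The upper bounds may depend on $\beta$.
\end{lemma}

\begin{proof}
For $y\in Y^\circ$, let $a_1(y)$ be the supremum of $|s|^2(x)/|s|^2(x')$ over
pairs of points on a common circle over $y$. Let $a_2(y)$ be the minimum of
$|s|^{-2}$ on the fiber. Both functions are locally bounded. They are also
semialgebraic, because two points lie on a common circle exactly when their
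cross ratio with the two points of $D$ has modulus one. So
$\sup_{|\sigma|^2\ge r}a_1a_2$ is a finite semialgebraic function of small
$r>0$. It follows that $a_1a_2\le C|\sigma|^{-2N}$ for some $N$. We may assume
$|s|\le1$, so that $a_2\ge1$.

Averaging \eqref{growth} gives
\begin{align*}
\bar u-\chi&\le-\beta\log|s|^2+\beta\log a_1+C_\beta,\\
\inf_\tau\bar u-\chi&\le\beta\log(a_1a_2)+C_\beta .
\end{align*}
The first line and the extension theorem for psh functions give (1). The
second line and \eqref{rho} give (2).

In (3), the map $D\to Y$ is \'etale over the given point. So $\phi$ is a
submersion at some point of $D$ above it. Since $\omega^n$ dominates a smooth
volume form, the density of $\phi_*\mu$ is bounded below nearby. The same then
holds for $\nu=e^{-P}$.
\end{proof}

Let $\eta$ be the curvature of a bounded psh weight on $A$, and let
$0\le j\le d$. Lemma \ref{extend}(1) and the bound by intersection numbers give
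\begin{equation}\label{inter}
\frac1V\int_{X^\circ}\phi^*\eta^j\wedge\bar\omega^{\,l}\wedge\omega^{n-j-l}
\le\frac{n-j}n+C\beta\qquad(0\le l\le n-j).
\end{equation}

\subsection{The main inequality}
The next result needs no assumption on the base. Put
\[
\Ent(y)=\int\rho\log\frac\rho\lambda\,d\tau\in[0,\infty],\qquad
\MA(P)=V_Y^{-1}(\ddb P)^d\quad\text{on }Y^\circ .
\]

\begin{proposition}\label{key}
The weight $P$ is psh on $Y^\circ$, and $\MA(P)\ge e^{\Ent}\nu$. Moreover
\begin{equation}\label{small}
\int\Ent\,d\nu\le C\beta,\qquad\|\MA(P)-\nu\|\le C\beta ,
\end{equation}
and on each fiber
\begin{equation}\label{football}
\int|\rho-\lambda|\,d\tau\le\sqrt{2\Ent},\qquad
\sup_\tau\Big|\rho-\frac{1-h^2}2\Big|\le2\sqrt{2\Ent}.
\end{equation}
\end{proposition}

\begin{proof}
We start with the Brascamp--Lieb proof of Pr\'ekopa's theorem. Put
$P_r=-\log\int_{-r}^re^{-\bar u}d\tau$, and take means and variances with
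respect to $e^{P_r-\bar u}d\tau$ on $[-r,r]$. By \cite[Theorem 4.1]{BL} we have
$\operatorname{Var}f\le\mathbb E\big(|f_\tau|^2/\bar u_{\tau\tau}\big)$. So for
a $(1,0)$-vector $\xi$,
\[
(P_r)_{\xi\bar\xi}=\mathbb E\,\bar u_{\xi\bar\xi}
-\operatorname{Var}\bar u_\xi\ge\mathbb E\,H_{\xi\bar\xi}.
\]
Let $r\to\infty$. We see that $P$ is psh, and that its complex Hessian is at
least $\gamma:=\int H\rho\,d\tau$ in the sense of distributions. Its
Monge--Amp\`ere measure therefore dominates the one with density $\det\gamma$;
this follows by mollifying, since $\det^{1/d}$ is concave. By Jensen's
inequality and \eqref{det},
\[
\log\det\gamma\ge\int\rho\log\det H\,d\tau\ge\Ent-P .
\]
This proves $\MA(P)\ge e^{\Ent}\nu$.

By Lemma \ref{extend}(2), $\ddb P$ extends to a positive current in
$2\pi(1+kN\beta)c_1(A)$. So $\MA(P)$ has mass at most $1+C\beta$, whereas $\nu$
has mass at least $1-C\beta$. This gives \eqref{small}.

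The first part of \eqref{football} is Pinsker's inequality. For the second, the
function $\rho-(1-h^2)/2$ vanishes at $\tau=-\infty$, and its derivative is
$2h(\lambda-\rho)$.
\end{proof}

The fiber metric of $\bar\omega$ is $dh^2/2\lambda+2\lambda\,d\vartheta^2$. It
is the football of curvature one when $2\lambda=1-h^2$. So Proposition
\ref{key} says that most fibers are almost footballs, and that $P$ almost
solves the K\"ahler--Einstein equation of the base.

\section{The small angle limit and further discussion}\label{sec3}

\subsection{Convergence on the base}
The goal of this part is the following.

\begin{proposition}\label{base}
The pair $(Y,B)$ has a KE weight if and only if there are
$g_\beta\in\Aut_0(Y,B)$ such that $(g_\beta)_*\nu$ converges in total
variation. In that case the limit is $e^{-\psi_0}$ for a KE weight $\psi_0$.
\end{proposition}

The difficulty is that we have no bound on $P$. We measure its size by a single
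number, and then compare Ding functionals with errors that are small relative
to this number. For a bounded psh weight $\psi_0$ on $A$ with $\ell(\psi_0)=0$,
put
\[
b(\psi_0)=\sup_{X\setminus D}(\phi^*\psi_0-u).
\]
The next lemma is a variant of the Green function estimate of Bando--Mabuchi
\cite{BM}.

\begin{lemma}\label{green}
With $b=b(\psi_0)$ and with $C$ independent of $\psi_0$, we have
\[
\nu\{\psi_0-P>b+1\}\le C\beta,\qquad
\nu\{\psi_0-P\ge b-C\}\ge\tfrac12,\qquad b\ge-2 .
\]
\end{lemma}

\begin{proof}
Averaging gives $\psi_0-P\le b-\log\rho$ for every $\tau$. By \eqref{small}
and \eqref{football}, we have $\rho\ge1/e$ at $h=0$, except over a set of
$\nu$-measure at most $C\beta$. This proves the first claim. The third follows,
because $\nu\{\psi_0-P\le b+1\}\le e^{b+1}$.

The function $v=b-\phi^*\psi_0+u\ge0$ has essential infimum $0$, tends to
$+\infty$ along $D$, and satisfies $\ddb v\le\omega$. Applying \eqref{harnack}
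to its truncations gives $\int v\,d\mu\le C$. Hence $\int\bar v\,d\mu'\le C$.
By \eqref{rho} we have $\bar v\ge b-\psi_0+P$. The second claim now follows
from Markov's inequality and \eqref{image}.
\end{proof}

\begin{lemma}\label{approx}
Fix $\psi_0$ as above. Take any $g_\beta\in\Aut_0(Y,B)$ and replace $\phi$ by
$g_\beta\circ\phi$. Put $R=b(\psi_0)+3\ge1$. Then there are bounded psh weights
$\psi=\psi_\beta$ on $A$ such that
\begin{enumerate}
\item $|\psi-\psi_0|\le CR$ and $\|\MA(\psi)-\nu\|=o(1)$;
\item $|\psi-P|\le o(1)R$ outside a set of $\nu$-measure $o(1)$;
\item $E(\psi,\psi_0)\ge-o(1)R$ and $\ell(\psi)\le o(1)R$;
\item if $R$ is bounded, then $\|e^{-\psi}-\nu\|=o(1)$.
\end{enumerate}
\end{lemma}

\begin{proof}
\emph{Step 1: a nearby log Fano pair.} The weight $P$ may tend to $+\infty$
along $B$, so we first enlarge the class. Since $(Y,B)$ is klt, there is a
small modification $Y^+\to Y$ on which $B$ is $\mathbb Q$-Cartier and
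relatively ample \cite{BCHM}. If $Y$ is $\mathbb Q$-factorial, then $Y^+=Y$.
Fix a positive rational multiple $B_0\le B$ of $B$ such that $A+B_0$ is ample
on $Y^+$. For rational $0<\eps\le1$, the pair $(Y^+,B-\eps B_0)$ is log Fano,
with anti-log-canonical class $A+\eps B_0$.

Away from $B$ we identify weights on $A+\eps B_0$ with weights on $A$. This
does not change the associated measures. By Lemma \ref{extend}(2),(3), and
since $Y^+$ is normal, $P$ is a psh weight on $A+\eps B_0$ for some
$\eps=O(\beta)$. This property is preserved by the automorphisms $g_\beta$.

Fix a smooth positive weight $\varpi$ on $A+B_0$, and put
\[
P_1=(1-\eps)\psi_0+\eps\varpi,\qquad
q=\varpi+\log|\sigma|^2-(k+1)\psi_0 .
\]
Here $\sigma$ is the original section, not moved by $g_\beta$, and
$\log|\sigma|^2$ is viewed as a weight on $kA$. Then $P_1$ is a bounded psh
weight on $A+\eps B_0$, and $\ell(P_1)\to0$. Up to a bounded term, the fixed
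function $q$ is quasi-psh with logarithmic poles along
$\operatorname{div}\sigma-B_0\ge B_0$. Thus
$-C\le\varpi-\psi_0\le|q|+C$, and $\int e^{\alpha|q|}e^{-\psi_0}<\infty$ for
some $\alpha>0$.

\emph{Step 2: truncation.} Put $W=\{\psi_0-P\le R\}$ and
$G=\{|q|<R/\sqrt\eps\}$. On $W$ we have $\nu\le e^Re^{-\psi_0}$. Hence
$\nu(W\setminus G)\le Ce^{R-\alpha R/\sqrt\eps}$, and Lemma \ref{green} gives
$\nu(W\cap G)\to1$. On $W\cap G$ we have $P-P_1>-2R$.

Next put $a=\sup(P-P_1)$. By Lemma \ref{green}, the set $W\cap\{P-P_1\le C\}$
has $\nu$-measure at least $1/3$. After decreasing $\alpha$, the uniform Skoda
theorem gives
\[
\tfrac13\le e^R\int_{\{P-P_1\le C\}}e^{-\psi_0}\le Ce^{R-\alpha a}.
\]
So $a\le CR$. Define
\[
f=\max(P-P_1,-2R),\qquad P'=P_1+f .
\]
Then $|f|\le CR$, and $P'$ is a bounded psh weight on $A+\eps B_0$. We have
$P'\ge P$, with equality on the plurifine open set $\{P>P_1-2R\}$, which
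contains $W\cap G$. By \eqref{small},
\begin{equation}\label{tv}
\|e^{-P'}-\nu\|=o(1),\qquad\|\MA(P')-\nu\|=o(1).
\end{equation}

\emph{Step 3: convexity.} Let $v$ be the initial velocity of the geodesic from
$P'$ to $P_1$. Then $|v|\le CR$. By (a) and the concavity of $E$ along affine
segments,
\[
E(P_1,P')\le\int v\,\MA(P'),\qquad
e^{\ell(P')}\int v\,e^{-P'}\le\ell(P_1)-\ell(P')=o(1).
\]
Together with \eqref{tv}, this gives $E(P',P_1)\ge-o(1)R$.

\emph{Step 4: return to the class $A$.} Define
\begin{align*}
\psi&=\max\Big(\frac{P'+\eps\log|\sigma|^2}{1+k\eps},\ \psi_0-3R\Big)\\
&=\psi_0+\max\Big(\frac{f+\eps q}{1+k\eps},\,-3R\Big).
\end{align*}
This is a psh weight on $A$ with $|\psi-\psi_0|\le CR$. On $G$ the first entry
of the maximum is strictly larger. So there we have
\[
\psi-\psi_0=f+O(\sqrt\eps R),\quad \psi=P'+O(\sqrt\eps R),\quad
\ddb\psi\ge\frac{\ddb P'}{1+k\eps}.
\]
This proves (2), and (2) implies $\ell(\psi)\le o(1)R$.

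Let $m_j$ and $m_j'$ be the probability measures that occur in $E(\psi,\psi_0)$
and $E(P',P_1)$. Both dominate $(1-C\eps)1_G\,m_j''$, where
\[
m_j''=V_Y^{-1}(\ddb P')^j\wedge(\ddb\psi_0)^{d-j}.
\]
The mass of $m_j''$ is $1+O(\eps)$. The Chern--Levine--Nirenberg inequality
gives $\int|q|\,dm_j''\le CR$, so $m_j''(G)\ge1-C\sqrt\eps$. Therefore
$\|m_j-m_j'\|\le C\sqrt\eps$, and
\[
|E(\psi,\psi_0)-E(P',P_1)|\le C\sqrt\eps R .
\]
Now (1) follows from \eqref{tv} with $j=d$, and (3) follows from Step 3.

If $R$ is bounded, then $e^{-\psi}$ and $e^{-P'}$ are at most $Ce^{-\psi_0}$,
and $\psi-P'\to0$ almost everywhere. Dominated convergence and \eqref{tv} give
(4).
\end{proof}

\begin{proof}[Proof of Proposition \ref{base}]
Suppose that $\psi_0$ is a KE weight. Choose $g_\beta$ so that, after the
replacement in Lemma \ref{approx}, we have $b(\psi_0)\le b(\psi_0')+1$ for
every KE weight $\psi_0'$. We claim that $R$ is bounded.

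By Lemma \ref{approx}(3) and (c), there is a KE weight $\psi_0'$ such that
$a=\sup(\psi-\psi_0')$ satisfies
\[
a-E(\psi,\psi_0')\le C+o(1)R,\qquad a\ge E(\psi,\psi_0')\ge-o(1)R .
\]
The function $a+\psi_0'-\psi$ is nonnegative. By the definition of $E$, its
integral against $\MA(\psi)$ is at most $(d+1)(a-E(\psi,\psi_0'))$. Markov's
inequality and Lemma \ref{approx}(1),(2) show that $\psi_0'-P\le C+o(1)R$ on a
set of $\nu$-measure at least $3/4$. Lemma \ref{green}, applied to $\psi_0'$,
now gives
\[
R-4\le b(\psi_0')\le C+o(1)R .
\]
This proves the claim.

The weights $\psi$ are therefore uniformly bounded. Let $\psi_\infty$ be an
$L^1$ limit of a subsequence. Then $\nu\to e^{-\psi_\infty}$ in total variation
by Lemma \ref{approx}(4). Since $E$ is upper semicontinuous,
\begin{equation}\label{minimizer}
\ell(\psi_\infty)=0,\qquad E(\psi_\infty,\psi_0)\ge0 .
\end{equation}
So $\psi_\infty$ is a KE weight by (b). As KE weights form one orbit, we can
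adjust $g_\beta$ to make the whole sequence converge.

Conversely, suppose that $(g_\beta)_*\nu\to\nu_\infty$ in total variation. Take
any bounded psh weight $\psi_0$ with $\ell(\psi_0)=0$. The densities with
respect to $e^{-\psi_0}$ converge in $L^1$. So the second claim of Lemma
\ref{green} shows that $R$ is bounded. As above, $\nu_\infty=e^{-\psi_\infty}$
and \eqref{minimizer} holds. The weight $\psi_\infty$ does not depend on
$\psi_0$. Hence it minimizes $\ell-E$, and it is a KE weight.
\end{proof}

Since $\phi_*\mu=(1+O(\beta))\nu$, this proves Theorem \ref{main}(3) and its
converse.

\subsection{Convergence of the metrics}
From now on $(Y,B)$ is K-polystable. We compose $\phi$ with $g_\beta$, so that
$\nu\to e^{-\psi_0}$ for a fixed KE weight $\psi_0$, and put
$\eta=\ddb\psi_0$. Each $g_\beta$ lifts to $\widehat D$, because $\Aut_0(Y,B)$
is connected.

Let $M^\circ\subset M$ be the open dense manifold given by $0<t<\pi$ over
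$Y_{\rm reg}\setminus B$. In the coordinate $h=\cos t$ we have
\[
g_M=g_\eta+\frac{dh^2}{1-h^2},\qquad m=e^{-\psi_0}\otimes\frac{dh}2 .
\]
Define $\Psi\colon X^\circ\to M^\circ$ by $\Psi(x)=(p,h(x))$, where $p$ is the
point $z=\infty$ of the fiber through $x$. Replacing $z$ by $1/z$ replaces
$(p,h)$ by $(\iota p,-h)$, so $\Psi$ is well defined. It is a circle bundle
over the complement of a divisor of the base.

\begin{proof}[Proof of Theorem \ref{main}(2)]
We have $dh/2=\lambda\,d\tau$. So \eqref{image}, \eqref{small} and
\eqref{football} give
\begin{equation}\label{measure}
\|\Psi_*\mu-m\|\to0 .
\end{equation}
They also show that $\rho/\lambda$ and $2\lambda/(1-h^2)$ tend to $1$ in
$m$-measure. By \eqref{det},
\[
\det H/\det\eta\ge(\rho/\lambda)e^{\psi_0-P},
\]
and the right side tends to $1$ in $m$-measure. Taking $j=d-1$ and $l=2$ in
\eqref{inter} gives
\begin{equation}\label{trH}
\int\tr_\eta H\,dm\le d+C\beta .
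\end{equation}
By Lemma \ref{amgm}, $H\to\eta$ in $L^1(m)$.

Similarly, \eqref{inter} gives $\int\tr_\omega\bar\omega\,d\mu\le n+C\beta$. We
also have $\bar\omega^n/\omega^n\ge e^{u-\bar u}$. The last function is at most
$1+C\beta$ and has $\mu$-integral $1+O(\beta)$, so it tends to $1$ in measure.
Hence Lemma \ref{amgm} gives
\begin{equation}\label{L1}
\int|\bar\omega-\omega|_\omega\,d\mu\to0 .
\end{equation}
The assertion follows from \eqref{split}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(1)]
We will show that
\begin{equation}\label{distances}
\dist_X(x,x')-\dist_M(\Psi x,\Psi x')\to0
\quad\text{in }\mu\otimes\mu\text{-measure}.
\end{equation}
This suffices. By Myers and Bishop--Gromov, our spaces are precompact in the
measured Gromov--Hausdorff topology, and each limit measure has full support.
By \eqref{measure} and \eqref{distances}, the mutual distances of random points
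have the same laws in any limit as in $(M,m)$. So every limit is isomorphic to
$(M,m)$, by Gromov's reconstruction theorem (see also
\cite[Theorem 6.1]{ALW}).

\emph{Step 1: lower bound for $\dist_X$.} Fix $\delta>0$. Define $\Psi_\delta$
by truncating $h$ to $[-1+\delta,1-\delta]$, so that
$\dist_M(\Psi,\Psi_\delta)\le C\sqrt\delta$. Let $\Lambda$ be the local
Lipschitz constant of $\Psi_\delta$ on $X^\circ$. By part (2),
$(\Lambda-1)_+\to0$ in measure. By \eqref{split},
\[
\Lambda^2\le\tr_\omega\phi^*\eta+2\delta^{-1}\lambda\,\tr_\omega\bar\omega .
\]
The first term is bounded in $L^1(\mu)$ by \eqref{inter}. So is $\lambda$, by
\eqref{rho} and \eqref{image}. Moreover $\tr_\omega\bar\omega$ is uniformly
integrable by \eqref{L1}. By the Cauchy--Schwarz inequality $\Lambda$ is
uniformly integrable, and so $\int(\Lambda-1)_+\,d\mu\to0$.

The complement of $X^\circ$ in $X\setminus D$ has real codimension at least
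two. Therefore almost every geodesic $c_{x,x'}$ lies in $X^\circ$. Now
\eqref{segment} gives
\[
\iint\big(\dist_M(\Psi_\delta x,\Psi_\delta x')-\dist_X(x,x')\big)_+
\,d\mu\,d\mu\to0 .
\]
Letting $\delta\to0$ proves one half of \eqref{distances}.

\emph{Step 2: Lipschitz functions descend.} Let $F_\beta$ be uniformly bounded
$1$-Lipschitz functions on $X$. We claim that there are a subsequence and a
$1$-Lipschitz function $f$ on $M$ such that $F_\beta-f\circ\Psi\to0$ in
measure.

Write $\overline{F_\beta}=f_\beta\circ\Psi$. By Cauchy--Schwarz, the
$\omega$-length of a circle is at most its $\bar\omega$-length
$2\pi\beta\sqrt{2\lambda}$. So $F_\beta-\overline{F_\beta}\to0$ in measure. For
the same reason $\overline{F_\beta}$ is locally $1$-Lipschitz for $\bar\omega$.
Let $g_H$ be the Riemannian form of $H$. Then \eqref{split} gives
\begin{equation}\label{grad}
df_\beta^2\le g_H+\frac{dh^2}{2\lambda}.
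\end{equation}
In particular $(|\nabla f_\beta|-1)_+\to0$ in $m$-measure.

Work in a relatively compact product chart of $M^\circ$, on which
$|h|\le1-\delta$. By \eqref{trH}, the $y$-derivatives of $f_\beta$ are bounded
in $L^2$. They are weak derivatives on the whole chart, because almost every
real line misses the omitted divisor.

Call a fiber good if $\Ent\le\sqrt\beta$. The other fibers have $m$-measure
$o(1)$. On a good fiber, \eqref{football} gives $\rho\ge\delta/4$ in our chart.
Hence
\[
\int_{|h|\le1-\delta}\frac{dh}{2\lambda}
=\int_{|h|\le1-\delta}d\tau\le\frac4\delta .
\]
So $1_{\rm good}\,\partial_hf_\beta$ is bounded in $L^2$, by \eqref{grad}.

It follows that translation by a vector $a$ changes $f_\beta$ by at most
$C|a|+o(1)$ in $L^1_{\rm loc}$. By the Kolmogorov--Riesz theorem, a subsequence
converges in $L^1_{\rm loc}(M^\circ)$ to a function $f$. Integrate by parts,
using only the good fibers in the $h$-direction. We see that $\nabla f$ is the
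weak $L^2_{\rm loc}$ limit of $1_{\rm good}\nabla f_\beta$. Thus
$|\nabla f|\le1$ almost everywhere, and the claim follows from
\eqref{measure}.

\emph{Step 3: upper bound for $\dist_X$.} Choose a $\delta$-net
$x_1,\dots,x_l$ in $X$. By Myers and Bishop--Gromov we may take $l$ independent
of $\beta$. Apply Step 2 to the functions $F_j=\dist_X(x_j,\cdot)$. Since
\[
\dist_X(x,x')\le\max_j|F_j(x)-F_j(x')|+2\delta ,
\]
we get $\dist_X(x,x')\le\dist_M(\Psi x,\Psi x')+3\delta$ outside a set of
measure $o(1)$, along a subsequence. The initial sequence and $\delta$ were
arbitrary. This proves \eqref{distances}.
\end{proof}

\subsection{Dimension two and remaining cases}

\begin{proof}[Proof of Corollary \ref{surf}]
By \cite{F16} we have $(K_S+C)^2=0$. As $S$ is rational and $K_S+C\not\sim0$,
the base is $\mathbb P^1$. The curve $C$ has $\deg K_C<0$, so it is
$\mathbb P^1$, and $C\to Y$ has two branch points. The unit sphere metric on
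$C$ descends to a K\"ahler--Einstein metric on $(Y,B)$, with $\iota$ acting as
a half turn. Now apply Theorem \ref{main}.
\end{proof}

In particular, every pair $(S_I,C)$ of \cite{FLSZZ} that has small angle KEE
metrics collapses to the same space, whatever the number of blown up points.
This space is a three-dimensional orbifold with boundary $\mathbb S^2$ and two
singular points of type $\mathbb R^3/\pm1$.

On a surface, a smooth boundary has no component $C'$ inside a fiber of a conic
fibration, since otherwise $L_\beta\cdot C'=\beta C'^2\le0$. So Table
\ref{table} covers all surfaces with smooth boundary.

\begin{table}[h]
\centering
\begin{tabular}{ll}
\toprule
$(S,C)$ & limit as $\beta\to0$\\
\midrule
$(K_S+C)^2>0$ & no KEE metrics \cite{F16}\\
$K_S+C\sim0$ & an interval \cite{BG}\\
conic fibration, $C$ irreducible & $(\mathbb S^2\times[0,\pi])/\mathbb Z_2$\\
conic fibration, $C$ two sections & $\mathbb S^2\times[0,\pi]$\\
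\bottomrule
\end{tabular}
\medskip
\caption{Small angle limits in dimension two}\label{table}
\end{table}

We have not proved Conjecture \ref{conj} in full. Fibers of dimension at least
two have no circle action in general, and the method does not reach them. We
also make no claim of smooth convergence on fixed compact subsets of
$X\setminus D$, and we do not determine the automorphisms $g_\beta$. Finally,
if the base is K-semistable but not K-polystable, then Proposition \ref{key}
still holds, but Theorem \ref{main}(3) fails. We expect that the limit is then
built in the same way from the K-polystable degeneration of $(Y,B)$.

\begin{thebibliography}{BBEGZ}

\bibitem[ALW]{ALW} S.~Athreya, W.~L\"ohr, A.~Winter, \emph{The gap between
Gromov-vague and Gromov--Hausdorff-vague topology}, Stochastic Process. Appl.
126 (2016).

\bibitem[BM]{BM} S.~Bando, T.~Mabuchi, \emph{Uniqueness of Einstein K\"ahler
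metrics modulo connected group actions}, Adv. Stud. Pure Math. 10 (1987).

\bibitem[BBEGZ]{BBEGZ} R.~Berman, S.~Boucksom, P.~Eyssidieux, V.~Guedj,
A.~Zeriahi, \emph{K\"ahler--Einstein metrics and the K\"ahler--Ricci flow on
log Fano varieties}, J. Reine Angew. Math. 751 (2019).

\bibitem[Ber]{Ber} B.~Berndtsson, \emph{A Brunn--Minkowski type inequality for
Fano manifolds and some uniqueness theorems in K\"ahler geometry}, Invent.
Math. 200 (2015).

\bibitem[BG]{BG} O.~Biquard, H.~Guenancia, \emph{Degenerating
K\"ahler--Einstein cones, locally symmetric cusps, and the Tian--Yau metric},
Invent. Math. 230 (2022).

\bibitem[BCHM]{BCHM} C.~Birkar, P.~Cascini, C.~Hacon, J.~McKernan,
\emph{Existence of minimal models for varieties of log general type}, J. Amer.
Math. Soc. 23 (2010).

\bibitem[BEGZ]{BEGZ} S.~Boucksom, P.~Eyssidieux, V.~Guedj, A.~Zeriahi,
\emph{Monge--Amp\`ere equations in big cohomology classes}, Acta Math. 205
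(2010).

\bibitem[BL]{BL} H.~Brascamp, E.~Lieb, \emph{On extensions of the
Brunn--Minkowski and Pr\'ekopa--Leindler theorems}, J. Funct. Anal. 22 (1976).

\bibitem[CC]{CC} J.~Cheeger, T.~Colding, \emph{Lower bounds on Ricci curvature
and the almost rigidity of warped products}, Ann. of Math. 144 (1996).

\bibitem[CR15]{CR15} I.~Cheltsov, Y.~Rubinstein, \emph{Asymptotically log Fano
varieties}, Adv. Math. 285 (2015).

\bibitem[CRZ]{CRZ} I.~Cheltsov, Y.~Rubinstein, K.~Zhang, \emph{Basis log
canonical thresholds, local intersection estimates, and asymptotically log del
Pezzo surfaces}, Selecta Math. 25 (2019).

\bibitem[Dar]{Dar} T.~Darvas, \emph{Metric geometry of normal K\"ahler spaces,
energy properness, and existence of canonical metrics}, Int. Math. Res. Not.
(2017).

\bibitem[Dat]{Dat} V.~Datar, \emph{On convexity of the regular set of conical
K\"ahler--Einstein metrics}, Math. Res. Lett. 23 (2016).

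\bibitem[F16]{F16} K.~Fujita, \emph{On log K-stability for asymptotically log
Fano varieties}, Ann. Fac. Sci. Toulouse Math. 25 (2016).

\bibitem[F22]{F22} K.~Fujita, \emph{On uniform K-stability for some
asymptotically log del Pezzo surfaces}, Publ. Res. Inst. Math. Sci. 58 (2022).

\bibitem[FLSZZ]{FLSZZ} K.~Fujita, Y.~Liu, H.~S\"u\ss, K.~Zhang, Z.~Zhuang,
\emph{On the Cheltsov--Rubinstein conjecture}, arXiv:1907.02727.

\bibitem[GZ]{GZ} V.~Guedj, A.~Zeriahi, \emph{Degenerate complex
Monge--Amp\`ere equations}, EMS Tracts Math. 26, 2017.

\bibitem[JMR]{JMR} T.~Jeffres, R.~Mazzeo, Y.~Rubinstein,
\emph{K\"ahler--Einstein metrics with edge singularities}, Ann. of Math. 183
(2016).

\bibitem[JRZ]{JRZ} Y.~Ji, Y.~Rubinstein, K.~Zhang, \emph{Eguchi--Hanson
metrics arising from K\"ahler--Einstein edge metrics}, arXiv:2111.00652.

\bibitem[LXZ]{LXZ} Y.~Liu, C.~Xu, Z.~Zhuang, \emph{Finite generation for
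valuations computing stability thresholds and applications to K-stability},
Ann. of Math. 196 (2022).

\bibitem[RZ]{RZ} Y.~Rubinstein, K.~Zhang, \emph{Angle deformation of
K\"ahler--Einstein edge metrics on Hirzebruch surfaces}, arXiv:2011.12666.

\bibitem[SC]{SC} L.~Saloff-Coste, \emph{Aspects of Sobolev-type inequalities},
Cambridge University Press, 2002.

\bibitem[TWY]{TWY} V.~Tosatti, B.~Weinkove, X.~Yang, \emph{The K\"ahler--Ricci
flow, Ricci-flat metrics and collapsing limits}, Amer. J. Math. 140 (2018).

\end{thebibliography}

\end{document}
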